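\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\LL}{\mathfrak{l}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Biholomorphisms of unbounded circular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun, Kaup and Upmeier proved that biholomorphic bounded circular domains are linearly equivalent. We show that in $\C^n$ this holds for all circular domains, with no assumption of boundedness, hyperbolicity or pseudoconvexity. More generally, biholomorphic quasi-circular domains are equivalent under a polynomial automorphism of explicitly bounded degree. The linear classification passes to circular noncommutative domains. In a last section we prove it for all pseudoconvex balanced domains in Banach spaces, such as the spectral balls of Banach algebras.
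\end{abstract}

\maketitle

\section{Introduction}

A domain in a complex Banach space is \emph{circular} if it contains the origin and is invariant under multiplication by the unit circle $\T$. By Cartan's lemma \cite{Cartan}, a biholomorphism between bounded circular domains which fixes the origin is linear. Braun, Kaup and Upmeier \cite{BKU}, extending \cite{KU}, proved that any two biholomorphic bounded circular domains are linearly equivalent. For unbounded domains Cartan's lemma is false, and the automorphism group can be infinite dimensional even in $\C^2$. This paper solves the equivalence problem for unbounded circular domains in $\C^n$: the conclusion of Braun, Kaup and Upmeier always holds.

\bigskip We first fix our notation. A \emph{weight} is a tuple $m=(m_1,\ldots,m_n)$ of positive integers. We put
\[
\rho_m(t)z=(t^{m_1}z_1,\ldots,t^{m_n}z_n),\qquad M(m)=\max_j m_j,\qquad d(m)=\frac{\max_j m_j}{\min_j m_j}.
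\]
A subset of $\C^n$ is \emph{$m$-invariant} if it is invariant under $\rho_m(\T)$. An $m$-invariant domain containing $0$ is \emph{$m$-circular}, or \emph{quasi-circular} when the weight is not specified. Circular domains correspond to $m=(1,\ldots,1)$.

A holomorphic germ $(\C^n,0)\to(\C^n,0)$ is \emph{$m$-homogeneous} if it commutes with $\rho_m(\T)$. Comparing Taylor coefficients shows that it is then a polynomial map of degree at most $d(m)$. If its differential at $0$ is invertible, its local inverse is also $m$-homogeneous, so it is a polynomial automorphism of $\C^n$.

\bigskip Bounded quasi-circular domains were treated by Kaup \cite{Kaup}, and later by Yamamori \cite{Yamamori} and by Deng and Rong \cite{DR}. In the unbounded case, Kim, Ninh and Yamamori \cite{KNY} recover Cartan's lemma under positivity conditions on the Bergman kernel at the origin; see also \cite{TW,BT}. Linear equivalence is known for several families with finite dimensional Bergman spaces \cite{HK,HKN}. In these Bergman kernel results, every biholomorphism fixing the origin is linear. Soldatkin \cite{Soldatkin} solved the equivalence problem for Reinhardt domains in $\C^2$, where a larger torus is available. We know of no earlier result which covers all circular domains in any dimension $n\geq2$. For noncommutative domains, the bounded case is due to Helton, Klep and McCullough \cite{HKM}.

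\bigskip Our plan comes from the work of Arias and Latr\'emoli\`ere \cite{AL} on noncommutative domain algebras. They carry a rotation of one object through a given isomorphism, and compare it with the symmetries of the other object in order to locate the origin. Cartan's lemma, applied at each matrix level, then gives linearity. Their comparison rests on Sunada's description \cite{Sunada} of the automorphisms of bounded Reinhardt domains.

No such description exists in our setting, so we study the group generated by the two families of rotations directly. Its Lie algebra has a largest complex ideal, which vanishes for bounded domains. We show that this ideal absorbs the infinite dimensional part of the problem, and that it does not obstruct linear equivalence.

Several other ideas are borrowed. Homogeneous expansions of vector fields are used as in \cite{KU,BKU}, and the conjugacy of compact subgroups as in \cite{Sunada}. Reaching the origin by a word in two families of rotations is the ``disc trick'' of \cite{DRS}. The factorization in Lemma \ref{lift} is a formal version of the Birkhoff and Harish-Chandra decompositions.

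\bigskip We obtain three results. First, every biholomorphism between quasi-circular domains can be corrected by such a word so that it fixes the origin (Theorem \ref{origin}). Second, it can be replaced by a polynomial automorphism, linear in the circular case, which has the same effect on all invariant sets at once (Theorem \ref{main}). This classifies quasi-circular domains and circular noncommutative domains. Third, biholomorphic pseudoconvex balanced domains in Banach spaces are linearly equivalent (Theorem \ref{banach}).

\section{Quasi-circular domains}

The aim of this section is to move the origin. We begin with the class of domains to which the problem reduces, and with examples which delimit what can be expected.

\begin{definition}
A \emph{pseudoconvex $m$-balanced domain} is a set $X=\{h<1\}$, where $h:\C^n\to[0,\infty)$ satisfies $h(\rho_m(t)z)=|t|h(z)$ for all $t\in\C$, and $\log h$ is plurisubharmonic. We allow $h=0$.
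\end{definition}

\begin{example}
The domain $\{|z_1z_2|<1\}$ is pseudoconvex and balanced, and its Bergman space is zero. For every holomorphic function $f$ on the unit disc, it has the automorphism $(z_1e^{f(z_1z_2)},z_2e^{-f(z_1z_2)})$, which fixes the origin. So a given biholomorphism need not be linear.
\end{example}

\begin{example}
The punctured unit disc and the exterior of the closed unit disc are biholomorphic and rotation invariant, but they are not linearly equivalent. So the condition on the origin cannot simply be omitted.
\end{example}

\begin{example}\label{shear}
The domain $\{|z_1|^2+|z_2-z_1^2|^2<1\}$ is $(1,2)$-circular and biholomorphic to the ball. It is not invariant under $z\mapsto-z$, so it is not a linear image of the ball.
\end{example}

The next lemma goes back to Cartan \cite{Cartan}. We include the short proof.

\begin{lemma}\label{envelope}
The envelope of holomorphy of an $m$-circular domain $D$ is a pseudoconvex $m$-balanced domain. In particular, $D$ is itself such a domain if it is pseudoconvex.
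\end{lemma}

\begin{proof}
Let $f$ be holomorphic on $D$, and put $f_k(z)=\int_\T t^{-k}f(\rho_m(t)z)\,dt$, where $dt$ is normalized Haar measure. Near $0$, and hence on $D$, the function $f_k$ is the sum of the Taylor monomials of $f$ of weighted degree $k$. Thus $f=\sum_{k\geq0}f_k$ on $D$, and each $f_k$ is a polynomial.

The $f_k$ are uniformly bounded on compact subsets of $D$. By homogeneity, the functions $k^{-1}\log|f_k|$ are locally uniformly bounded above on $\C^n$. Let $u_f$ be the upper semicontinuous regularization of their upper limit. It is plurisubharmonic, $u_f\leq0$ on $D$, and $u_f(\rho_m(t)z)=u_f(z)+\log|t|$.

The regularization $\log h$ of $\sup_fu_f$ has the same three properties. As $D$ is open, $h<1$ on $D$. By Hartogs' lemma, each series $\sum f_k$ converges locally uniformly on the pseudoconvex domain $\{h<1\}$, which is therefore the envelope.
\end{proof}

A biholomorphism between two domains extends to a biholomorphism between their envelopes of holomorphy \cite{JP}. We therefore work in the following setting. Let $X$ and $X'$ be pseudoconvex balanced domains for the weights $m$ and $m'$, and let $\varphi:X\to X'$ be a biholomorphism. Put
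\[
\rho=\rho_m,\qquad \rho'=\rho_{m'},\qquad \sigma(t)=\varphi^{-1}\rho'(t)\varphi\quad(t\in\T),\qquad a=\varphi^{-1}(0).
\]
Let $G$ be the group generated by $\rho(\T)$ and $\sigma(\T)$.

Let $\mathcal V$ be the Fr\'echet space of holomorphic vector fields on $X$, with bracket $[\xi,\eta]=d\eta\cdot\xi-d\xi\cdot\eta$. Flows are taken for real times. Let $\varepsilon,\varepsilon'\in\mathcal V$ generate the flows $\rho(e^{is})$ and $\sigma(e^{is})$. We define
\[
\g=\overline{\operatorname{span}}_{\mathbb R}\{g_*\varepsilon,\ g_*\varepsilon':g\in G\},\qquad \h=\g\cap i\g,\qquad \g(p)=\{\xi(p):\xi\in\g\}.
\]
The flows of the spanning fields lie in $G$. By differentiation, every closed $G$-invariant real subspace of $\mathcal V$ is stable under brackets with $\g$. Hence $\g$ is a real Lie algebra, and $\h$ is a closed, complex, $G$-invariant ideal of $\g$.

We use two classical theorems, stated in the form we need.

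\begin{theorem}[Sussmann \cite{Sussmann}]\label{orbit}
The orbits of $G$ are immersed submanifolds of $X$, and the tangent space at $p$ to the orbit of $p$ is $\g(p)$.
\end{theorem}

Consequently, if $Y_s$ is a smooth time-dependent vector field with $Y_s(p)\in\g(p)$ for all $s$ and $p$, then each integral curve of $Y_s$ stays in one orbit. Indeed, $Y_s$ restricts to every orbit, and solutions are unique.

\begin{theorem}[Cartan, Iwasawa, Malcev; see \cite{Iwasawa}]\label{conjugacy}
In a connected Lie group, every compact subgroup lies in a maximal compact subgroup. The maximal compact subgroups are connected and mutually conjugate.
\end{theorem}

Let $\pi$ be a finite dimensional representation of $G$ which is continuous on the two circles. Then $\pi(G)$ is generated by two one-parameter groups, so it is a connected Lie subgroup of a linear group. By Theorem \ref{conjugacy} and the conjugacy of maximal tori in a compact connected group,
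\begin{equation}\label{commute}
\pi(\rho(\T))\text{ commutes with }\pi(g\sigma(\T)g^{-1})\text{ for some }g\in G.
\end{equation}

\bigskip The proof of Theorem \ref{origin} has three steps.
\begin{enumerate}
\item The quotient $\g/\h$ is finite dimensional.
\item After a conjugation in $G$, the two circles commute modulo $\h$.
\item The ideal $\h$ then sweeps out a closed complex submanifold which contains both fixed points and lies in one orbit of $G$.
\end{enumerate}

Each $\xi\in\mathcal V$ has a Fourier expansion, convergent in $\mathcal V$:
\[
\rho(t)^*\xi=\sum_{k\geq-M(m)}t^k\xi_k\qquad(t\in\T).
\]
The component $\xi_k$, of \emph{weight} $k$, is a combination of the finitely many fields $z^\alpha\partial/\partial z_j$ with $\sum_im_i\alpha_i-m_j=k$. Weights add under brackets, and $[\varepsilon,\xi]=\sum ik\,\xi_k$. A field of weight $k\geq0$ vanishes at the origin.

\begin{lemma}\label{finite}
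If $\xi\in\g$, then $\xi_0\in\g$ and $\xi_k\in\h$ for $k>M(m)$. If $\xi\in\h$, then $\xi_k\in\h$ for all $k$. The space $\g/\h$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $\xi\in\g$. Averaging $\rho(t)^*\xi$ gives $\xi_0\in\g$. Integrating it against the real function $ct^{-k}+\bar ct^k$ gives $c\xi_k+\bar c\xi_{-k}\in\g$ for all $c\in\C$. When $k>M(m)$ we have $\xi_{-k}=0$, so $\xi_k\in\h$. If $\xi\in\h$, we may integrate against $t^{-k}$ itself.

Since $\h$ is closed, every $\xi\in\g$ is congruent modulo $\h$ to $\sum_{|k|\leq M(m)}\xi_k$. These sums lie in a fixed finite dimensional space.
\end{proof}

\begin{lemma}\label{normal}
There exists $g\in G$ such that $\eta=g_*\varepsilon'$ satisfies $\eta_k\in\h$ for all $k\neq0$.
\end{lemma}

\begin{proof}
Apply \eqref{commute} to the representation of $G$ on $\g/\h$. The operators $\ad\varepsilon$ and $\ad\eta$ then commute on $\g/\h$, so $\ad[\varepsilon,\eta]$ vanishes there. Evaluating at $\varepsilon$ gives
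\[
-\sum_kk^2\eta_k=[\varepsilon,[\varepsilon,\eta]]\in\h.
\]
By Lemma \ref{finite}, each component of this field lies in $\h$.
\end{proof}

\begin{theorem}\label{origin}
There exists $g\in G$ such that $\varphi(g(0))=0$.
\end{theorem}

\begin{proof}
Let $g$ and $\eta$ be as in Lemma \ref{normal}. Let $\h_-$ be the span of the elements of $\h$ of negative weight. In a field of negative weight, the coefficient of $\partial/\partial z_j$ involves only variables $z_i$ with $m_i<m_j$. So $\h_-$ is the Lie algebra of a unipotent algebraic group $U$ of triangular automorphisms of $\C^n$, and $U$ is normalized by $\rho(\C^*)$.

Orbits of unipotent groups on affine varieties are closed \cite{Rosenlicht}. Thus $Z=U\cdot0$ is a closed complex submanifold of $\C^n$, invariant under $\rho(t)$ for all $t\in\C$. In particular $Z\cap X$ is connected.

The flows of the fields in $\h_-$ sweep out a neighborhood in $Z$ of each point of $Z\cap X$. By Theorem \ref{orbit}, they preserve the orbits of $G$ as long as they stay in $X$. So these orbits partition $Z\cap X$ into open subsets, and therefore
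\begin{equation}\label{inorbit}
Z\cap X\subseteq G\cdot0.
\end{equation}

Let $\mathfrak p$ be the complex span of $\eta_0$ and of the components of all elements of $\h$. Since $\eta_0\in\g$ and $\h$ is a complex ideal, $[\h_-,\mathfrak p]\subseteq\mathfrak p$. The elements of $\h_-$ lower weights, so they act locally nilpotently on $\mathfrak p$. Hence $U$ preserves $\mathfrak p$.

Only fields of negative weight can be nonzero at the origin, so the values of $\mathfrak p$ at $0$ form the space $T_0Z$. Applying $U$, we see that every field in $\mathfrak p$ is tangent to $Z$. By Lemma \ref{normal}, $\eta=\sum\eta_k$ is tangent to $Z\cap X$.

It follows that $Z\cap X$ is invariant under $g\sigma(\T)g^{-1}$. So $A=\varphi(g^{-1}(Z\cap X))$ is a nonempty, closed, $m'$-invariant analytic subset of $X'$. For $z\in A$, the map $t\mapsto\rho'(t)z$ sends a disc of radius greater than $1$ into $X'$, and sends $\T$ into $A$. By the identity theorem, it sends $0$ into $A$. Thus $0\in A$, which means that $g(a)\in Z\cap X$. By \eqref{inorbit}, $a\in G\cdot0$.
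\end{proof}

\section{Classification of quasi-circular domains}

We now remove the higher order terms of a biholomorphism which fixes the origin. The following proposition replaces Cartan's lemma. For circular $X$ and $X'$, the equality $d\varphi(0)(X)=X'$ is the classical Schwarz lemma. The new point is the assertion about arbitrary invariant subsets.

\begin{proposition}[Cartan's lemma]\label{cartan}
Let $X$ and $X'$ be pseudoconvex $m$-balanced domains, for the same weight $m$. Let $\varphi:X\to X'$ be a biholomorphism with $\varphi(0)=0$. Suppose that
\[
\varphi(z)=\varphi_0(z)+O(|z|^\ell),
\]
where $\varphi_0$ is $m$-homogeneous and $\ell>M(m)$. Then $\varphi_0(S)=\varphi(S)$ for every $S\subseteq X$ such that $S$ and $\varphi(S)$ are $m$-invariant.

For $m=(1,\ldots,1)$, the hypothesis always holds with $\varphi_0=d\varphi(0)$ and $\ell=2$.
\end{proposition}

\begin{proof}
Write $X=\{h<1\}$ and $X'=\{h'<1\}$. Put $\psi_t=\rho(t)^{-1}\varphi\rho(t)$ for $t\neq0$, and $\psi_0=\varphi_0$. We have $\psi_t(z)=\varphi_0(z)+O(|t|^{\ell-M(m)})$ locally uniformly in $z$. So $\psi_t(z)$ is holomorphic on the open set $\{(t,z):|t|h(z)<1\}$.

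For $t\in\T$, the map $\psi_t$ sends $X$ onto $X'$. The maximum principle for $t\mapsto\log h'(\psi_t(z))$ gives $\psi_t(X)\subseteq X'$ for $|t|\leq1$. The same argument applies to $\varphi^{-1}=\varphi_0^{-1}+O(|z|^\ell)$. The two families are inverse to each other for $t\in\T$, and hence for $|t|\leq1$. So every $\psi_t$ with $|t|\leq1$ is a biholomorphism from $X$ onto $X'$.

Define the vector field $Y_t=(d\psi_t)^{-1}\partial_t\psi_t$ on $X$. It depends holomorphically on $t$. For $t\in\T$ and real $s$,
\[
\psi_t^{-1}\psi_{te^{is}}=\rho(t)^{-1}\sigma(e^{-is})\rho(te^{is})\in G.
\]
Differentiating at $s=0$ gives $itY_t=\varepsilon-\rho(t)^*\varepsilon'\in\g$.

Fix $p\in X$, and let $\nu$ be a complex linear functional whose real part vanishes on $\g(p)$. The function $t\mapsto t\,\nu(Y_t(p))$ is holomorphic near the closed unit disc and real on $\T$. So it is constant, and its value at $0$ shows that it is zero. As $\nu$ was arbitrary,
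\[
Y_t(p)\in\g(p)\qquad\text{for all }|t|\leq1.
\]

The path $t\mapsto\psi_t^{-1}(\varphi(p))$, for $0\leq t\leq1$, is an integral curve of $-Y_t$. By Theorem \ref{orbit}, its end points $\varphi_0^{-1}(\varphi(p))$ and $p$ lie in the same orbit of $G$. Thus the bijection $\varphi_0^{-1}\varphi$ of $X$ preserves every orbit. A set $S$ as in the statement is a union of orbits, so $\varphi_0^{-1}\varphi(S)=S$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ and $X'$ be pseudoconvex balanced domains for the weights $m$ and $m'$, and let $\varphi:X\to X'$ be a biholomorphism. There exists a polynomial automorphism $F$ of $\C^n$ such that:
\begin{enumerate}
\item $F(0)=0$ and $\deg F\leq d(m)\,d(m')$;
\item $F(S)=\varphi(S)$ for every $m$-invariant set $S\subseteq X$ whose image $\varphi(S)$ is $m'$-invariant;
\item $F^{-1}\rho_{m'}(\T)F$ commutes with $\rho_m(\T)$.
\end{enumerate}
\end{theorem}

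\begin{proof}
Call the sets in (2) admissible. They are invariant under $G$, and $X$ is one of them. If we replace $\varphi$ by $\varphi g$ with $g\in G$, they remain admissible and their images do not change. By Theorem \ref{origin}, we may assume that $\varphi(0)=0$. We redefine $\sigma$ and $G$ accordingly, so that $G$ now fixes the origin.

Choose an integer $\ell>\max(M(m),M(m'))$. The group $G$ acts on the finite dimensional space of germs of holomorphic functions at $0$ modulo those of order at least $\ell$. By \eqref{commute}, after one more replacement of $\varphi$,
\[
\sigma(s)\rho(t)=\rho(t)\sigma(s)+O(|z|^\ell)\qquad(s,t\in\T).
\]
Let $\sigma_0(s)$ be the part of the Taylor series of $\sigma(s)$ of degree less than $\ell$. It is $m$-homogeneous. Proposition \ref{cartan}, applied to the automorphism $\sigma(s)$ of $X$, shows that $\sigma_0(s)$ preserves every admissible set.

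Two $m$-homogeneous maps which agree modulo $O(|z|^\ell)$ are equal. So $s\mapsto\sigma_0(s)$ is a continuous action of $\T$ on $\C^n$. Put $L=d\varphi(0)$ and
\[
R=\int_\T\rho'(s)^{-1}L\,\sigma_0(s)\,ds.
\]
Then $R\sigma_0(s)=\rho'(s)R$. The linear part of $\sigma_0(s)$ is $L^{-1}\rho'(s)L$, and it commutes with $\rho$. Hence $L^{-1}R$ is $m$-homogeneous, and its differential at $0$ is the identity. So $R$ is a polynomial automorphism of degree at most $d(m)$.

For every admissible $S$, the set $R(S)$ is $m'$-invariant. In particular, $R(X)$ is a pseudoconvex $m'$-balanced domain, by Lemma \ref{envelope}. The biholomorphism $\psi=\varphi R^{-1}$ from $R(X)$ onto $X'$ fixes $0$ and satisfies
\[
\psi\rho'(s)=\varphi\sigma_0(s)R^{-1}=\varphi\sigma(s)R^{-1}+O(|z|^\ell)=\rho'(s)\psi+O(|z|^\ell).
\]
Thus $\psi=\psi_0+O(|z|^\ell)$ with $\psi_0$ an $m'$-homogeneous automorphism. By Proposition \ref{cartan}, $\psi_0(R(S))=\varphi(S)$ for every admissible $S$.

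The map $F=\psi_0R$ satisfies (1) and (2). It satisfies (3) because $F^{-1}\rho'(s)F=\sigma_0(s)$.
\end{proof}

\begin{corollary}\label{domains}
Let $D$ and $D'$ be domains in $\C^n$, which need not be bounded or pseudoconvex.
\begin{itemize}
\item If $D$ and $D'$ are circular, they are biholomorphic if and only if they are linearly equivalent.
\item If $D$ is $m$-circular and $D'$ is $m'$-circular, they are biholomorphic if and only if $D'=F(D)$ for a polynomial automorphism $F$ with $F(0)=0$ and $\deg F\leq d(m)d(m')$.
\end{itemize}
\end{corollary}

\begin{proof}
Extend a biholomorphism to the envelopes given by Lemma \ref{envelope}, and apply Theorem \ref{main} with $S=D$. In the circular case, $d(m)=d(m')=1$.
\end{proof}

The degree bound is attained in Example \ref{shear}. Taking $X=X'=\C^n$ in Theorem \ref{main} gives a statement about sets with no regularity at all.

\begin{corollary}
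Let $(S_j)_{j\in J}$ and $(S'_j)_{j\in J}$ be families of subsets of $\C^n$ which are invariant under multiplication by $\T$. If a holomorphic automorphism of $\C^n$ maps each $S_j$ onto $S'_j$, then so does a linear automorphism.
\end{corollary}

Since the correction in Theorem \ref{origin} is a word in rotations, it can be performed on all matrix levels at once, as in the setting of \cite{AL}. A \emph{circular noncommutative domain} is a sequence of circular domains $\mathcal D(k)\subseteq M_k(\C)^n$, $k\geq1$, closed under direct sums and unitary conjugation. A \emph{free biholomorphism} is a sequence of biholomorphisms $\varphi_k$ such that both $(\varphi_k)$ and $(\varphi_k^{-1})$ respect direct sums and similarities. The next corollary removes the boundedness hypothesis from the theorem of \cite{HKM}. It applies, for instance, to the domains $\{\|p(T)\|<1\}$ with $p$ a homogeneous free polynomial of positive degree.

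\begin{corollary}
If two circular noncommutative domains $\mathcal D$ and $\mathcal D'$ in $n$ variables are freely biholomorphic, then there exists $L\in GL_n(\C)$ such that $(L\otimes\mathrm{id}_{M_k})\mathcal D(k)=\mathcal D'(k)$ for all $k$.
\end{corollary}

\begin{proof}
Let $\varphi=(\varphi_k)$ be a free biholomorphism. Apply Theorem \ref{origin} to the extension of $\varphi_1$ to the envelopes. We obtain a word $g$ in rotations and their conjugates by $\varphi_1$, with $\varphi_1(g(0))=0$. The same word in $\varphi$ defines a free automorphism of $\mathcal D$. So we may assume that $\varphi_1(0)=0$.

By direct sums, $\varphi_k(0)=0$ for all $k$. The differential of a free map at the origin of level $k$ is $d\varphi_1(0)\otimes\mathrm{id}_{M_k}$; see \cite{KVV}. Proposition \ref{cartan}, applied on the envelope of $\mathcal D(k)$, shows that this differential maps $\mathcal D(k)$ onto $\mathcal D'(k)$.
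\end{proof}

\section{Balanced domains in Banach spaces}

Theorems \ref{orbit} and \ref{conjugacy} are not available in infinite dimensions. In this section we replace them by an explicit family of vector fields which carries the origin to $\varphi^{-1}(0)$.

\begin{definition}
A \emph{pseudoconvex balanced domain} in a complex Banach space $E$ is a set $X=\{h<1\}$, where $h:E\to[0,\infty)$ is upper semicontinuous, $h(tz)=|t|h(z)$ for $t\in\C$, and $\log h$ is plurisubharmonic.
\end{definition}

For $p\in X$ and $u\in E$, the Kobayashi--Royden metric $\kappa_X(p;u)$ is the infimum of $1/R$ over all holomorphic maps $f:\{|t|<R\}\to X$ with $f(0)=p$ and $f'(0)=u$. It is invariant under biholomorphisms and homogeneous in $u$. It is upper semicontinuous, as one sees by adding a small affine map to $f$ on a slightly smaller disc. The maximum principle for $\log h(f(t)/t)$ gives $\kappa_X(0;u)=h(u)$.

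Thus $C=\{(p,u):\kappa_X(p;u)\geq1\}$ is closed in $X\times E$. For $x\in C$, let $\Lambda(x)$ be the set of $w\in E\times E$ such that
\[
\operatorname{dist}(y+sw,C)=o(|s|)\qquad\text{as }s\to0\text{ in }\mathbb R\text{ and }y\to x\text{ in }C.
\]
This is the largest subspace of Clarke's tangent cone, and it is a closed real subspace. The following two facts are immediate from the definition. Local $C^1$ diffeomorphisms which preserve $C$ preserve the spaces $\Lambda(x)$. The generator of a smooth flow which preserves $C$ takes its value at $x$ in $\Lambda(x)$. We also need the converse.

\begin{theorem}[Brezis \cite{Brezis}, Martin \cite{Martin}]\label{invariance}
Let $Y_s$ be a time-dependent vector field on $X\times E$ which is continuous, and locally Lipschitz in the space variable. If $Y_s(x)\in\Lambda(x)$ for all $s$ and all $x\in C$, then an integral curve which meets $C$ is contained in $C$.
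\end{theorem}

A holomorphic vector field $\xi$ on $X$ lifts to the field $T\xi(p,u)=(\xi(p),d\xi(p)u)$ on $X\times E$. Define
\begin{align*}
\kk_X&=\{\xi:T\xi(x)\in\Lambda(x)\text{ for all }x\in C\},\\
\LL_X&=\{(\xi,\eta):c\xi+\bar c\eta\in\kk_X\text{ for all }c\in\C\}.
\end{align*}
Both spaces are closed under pointwise convergence of the lifts, and both are respected by biholomorphisms. The space $\kk_X$ contains the generator $iz$ of the rotations. We make $\LL_X$ a complex vector space by setting $c\cdot(\xi,\eta)=(c\xi,\bar c\eta)$.

We write $\xi=\sum_{k\geq-1}\xi_k$ for the Taylor series, where $\xi_k$ is homogeneous of degree $k+1$, and we put $\xi_k=0$ for $k\leq-2$. This series converges locally uniformly on $X$.

\begin{lemma}\label{pairs}
The space $\LL_X$ is a Lie algebra for the componentwise bracket. If $(\xi,\eta)\in\LL_X$, then $(\xi_k,\eta_{-k})\in\LL_X$ for all $k\in\mathbb Z$.
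\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\kk_X$, and let $\theta_s$ be the local flow of $\alpha$. By Theorem \ref{invariance}, its lift preserves $C$. So $T(\theta_s^*\beta)(x)\in\Lambda(x)$ for $x\in C$ and small $s$. Differentiating at $s=0$ gives $[\alpha,\beta]\in\kk_X$. The elements of $\LL_X$ are exactly the pairs $(\alpha+i\beta,\alpha-i\beta)$ with $\alpha,\beta\in\kk_X$, so $\LL_X$ is a Lie algebra.

For $t\in\T$, the rotated pair $(\sum t^j\xi_j,\sum t^j\eta_j)$ belongs to $\LL_X$. Multiply it by the scalar $t^{-k}$ and integrate over $\T$.
\end{proof}

Let $W_X$ consist of the pairs $(u,q)\in\LL_X$ with $u$ constant and $q$ a homogeneous quadratic polynomial. It is a closed complex subspace of the Banach space of all pairs of this form. For a locally biholomorphic map $f$ defined near $0$, put
\[
N(f)(z)=\tfrac12\,df(0)^{-1}d^2f(0)(z,z).
\]
This quadratic polynomial does not change when $f$ is followed by an invertible affine map.

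Now let $\varphi:X\to X'$ be a biholomorphism between pseudoconvex balanced domains in $E$ and $E'$. Put $a=\varphi^{-1}(0)$ and $B=d\varphi(a)^{-1}$. For $|t|h(a)<1$, define
\[
n(t)(z)=N(\varphi^{-1})(z)+\tfrac t2\,B^{-1}d\varphi(ta)^{-1}d^2\varphi(ta)(Bz,Bz).
\]
The map $n$ is holomorphic. By the chain rule, $n(t)=N(\varphi\circ(t\varphi^{-1}))$ for $t\neq0$.

\begin{lemma}\label{lift}
The pair $P(r)=(\varphi(ra),-n(\bar r))$ belongs to $W_{X'}$ whenever $|r|h(a)<1$. Moreover $(a,-N(\varphi))\in W_X$.
\end{lemma}

\begin{proof}
The automorphisms $g_s=\varphi\circ(e^{is}\varphi^{-1})$ of $X'$ form the flow of a field $\gamma\in\kk_{X'}$. We have $(\gamma,\gamma)\in\LL_{X'}$ and
\[
P(e^{is})=(g_s(0),-N(g_{-s})).
\]

Let $\mathfrak a$ be the space of pairs $(\xi,\eta)$ of formal vector fields on $E'$ such that $(\xi_k,\eta_{-k})\in\LL_{X'}$ for all $k$. Each component of a bracket of two such pairs is a finite sum of brackets of components. So $\mathfrak a$ is a Lie algebra by Lemma \ref{pairs}, and it contains $(\gamma,\gamma)$. As a vector space, it is the direct sum of two subalgebras:
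\begin{itemize}
\item $\mathfrak a_-$, given by the components with $k<0$, in which $\xi$ is constant and $\eta$ vanishes to second order;
\item $\mathfrak a_+$, given by the components with $k\geq0$, in which $\xi(0)=0$ and $\eta$ is affine.
\end{itemize}

Treat $s$ as a formal variable, and let $\exp$ denote the formal time-one map. There exist $\alpha\in s\,\mathfrak a_-[[s]]$ and $\beta\in s\,\mathfrak a_+[[s]]$ such that
\[
(g_s,g_s)=\exp(\alpha)\circ\exp(\beta).
\]
Indeed, suppose that this holds modulo $s^j$. By the Campbell--Hausdorff formula, the discrepancy of order $s^j$ is an element of $\mathfrak a$. We split it along $\mathfrak a_-\oplus\mathfrak a_+$ and correct $\alpha$ and $\beta$.

Let $(u,q)\in W_{X'}[[s]]$ be the component of $\alpha$ with $k=-1$. In the first coordinate, $\exp(\beta)$ fixes $0$ and $\exp(\alpha)$ is translation by $u$. So $g_s(0)=u$. In the second coordinate, $\exp(\beta)$ is affine and $\exp(-\alpha)$ has the form $z-q(z)+O(\|z\|^3)$. So $N(g_{-s})=-q$.

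Hence all Taylor coefficients at $s=0$ of the real analytic map $s\mapsto P(e^{is})$ lie in $W_{X'}$. The map $P$ is holomorphic for our complex structure on pairs. Its image in the quotient by the closed subspace $W_{X'}$ vanishes on an arc of $\T$, so it vanishes identically.

At $r=0$ we obtain $(\varphi(0),-N(\varphi^{-1}))\in W_{X'}$. The last assertion is this statement for $\varphi^{-1}$ in place of $\varphi$.
\end{proof}

\begin{theorem}\label{banach}
Two pseudoconvex balanced domains $X=\{h<1\}$ and $X'=\{h'<1\}$ in complex Banach spaces are biholomorphic if and only if there exists a bounded linear bijection $L$ with $h'\circ L=h$.
\end{theorem}

\begin{proof}
Only one implication needs proof. Let $\varphi$ and $a$ be as above, and let $0\leq s\leq1$. By Lemma \ref{lift}, the derivative of $P$ at $r=s^2$ belongs to $W_{X'}$. Its first coordinate is the constant $d\varphi(s^2a)a$, and its second coordinate vanishes at $0=\varphi(a)$. Pulling this pair back by $\varphi$ gives a pair $(\xi,\eta)\in\LL_X$, which depends smoothly on $s$, such that
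\begin{equation}\label{values}
\xi(s^2a)=a,\qquad \eta(a)=0.
\end{equation}

For $k\geq2$, Lemma \ref{pairs} gives $(0,\eta_k)\in\LL_X$, and hence $(\eta_k,0)\in\LL_X$. We bracket this pair $k+1$ times with $(a,-N(\varphi))\in W_X$. The result is $((k+1)!\,\eta_k(a),0)$, so the constant field $\eta_k(a)$ belongs to $\kk_X$. By \eqref{values}, the constant field
\[
w=\sum_{k\geq2}\eta_k(a)=-\eta_{-1}-\eta_0(a)-\eta_1(a)
\]
belongs to $\kk_X$ as well.

Each field $\xi_k+\eta_{-k}$ lies in $\kk_X$ by Lemma \ref{pairs}. Therefore so does
\begin{align*}
\zeta_s(z)&=\sum_{k\geq-1}s^{k+1}(\xi_k+\eta_{-k})(z)+s^2w\\
&=\xi(sz)+\eta_1(z)+s\,\eta_0(z)-s^2\eta_1(a)-s^2\eta_0(a).
\end{align*}
The second expression is smooth in $(s,z)\in[0,1]\times X$. By \eqref{values} and the homogeneity of $\eta_0$ and $\eta_1$, it gives $\zeta_s(sa)=a$. Thus $s\mapsto sa$ is an integral curve of $\zeta_s$.

Let $A_s$ solve the linear equation $\frac{d}{ds}A_s=d\zeta_s(sa)A_s$ with $A_0=\mathrm{id}$. The operators $A_s$ are bounded and invertible. For each $u\in E$, the path $s\mapsto(sa,A_su)$ is an integral curve of $T\zeta_s$. By Theorem \ref{invariance}, $\kappa_X(0;u)\geq1$ if and only if $\kappa_X(a;A_1u)\geq1$. By homogeneity, these two numbers are equal for all $u$. With $L=d\varphi(a)A_1$, we conclude that
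\[
h(u)=\kappa_X(0;u)=\kappa_X(a;A_1u)=\kappa_{X'}(0;Lu)=h'(Lu).\qedhere
\]
\end{proof}

The spectral radius of a Banach algebra is upper semicontinuous, and its logarithm is plurisubharmonic by Vesentini's theorem \cite{Vesentini}. The \emph{spectral ball} is the set where the spectral radius is less than $1$. It is unbounded as soon as the algebra has a nonzero quasinilpotent element.

\begin{corollary}
The spectral balls of two complex Banach algebras are biholomorphic if and only if some bounded linear bijection between the algebras preserves the spectral radius.
\end{corollary}

In finite dimensions, Corollary \ref{domains} leaves no case of the problem open. In infinite dimensions, we have not treated circular domains which are neither bounded nor pseudoconvex. There our argument moves the origin by a local flow, and we do not know whether it can always be moved by an automorphism.

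\end{document}
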